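\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\mathop\mathrm{rk}}

\title{Real K3 surfaces with degenerate non-symplectic involution of elliptic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nikulin and Saito proved that the connected component of moduli of a real non-singular curve in $|-2K_{\bff_2}|$ is determined by the homology of the covering K3 surface, and asked for which degenerate non-symplectic involutions this remains true. We answer the question for all involutions of elliptic type, that is, for curves in $|-2K_Z|$ on all log del Pezzo surfaces $Z$ of index $\le 2$. The answer is a condition on the root invariant, and we list the root invariants satisfying it. They include those of all $Z$ of Picard number one. For every other root invariant there are diffeomorphic real K3 surfaces with involution which lie in different components. We also show that the criterion does not extend to all non-elliptic types.
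\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface with a non-symplectic involution $\tau$ and an anti-holomorphic involution $\varphi$ commuting with it. The involution $\tau$ is degenerate if $Y=X/\{1,\tau\}$ has exceptional curves with square $-2$. Under a real version of non-degeneracy, Nikulin and Saito \cite{NS05} showed that the action of $\tau$ and $\varphi$ on homology determines the connected component of moduli. This extended the theorem of \cite{N79} on real polarized K3 surfaces.

In \cite[Theorem 10]{NS07} they proved the same in one degenerate case, $Y=\bff_2$. Their enumeration of the 108 components for curves on a quadratic cone rests on this result. In \cite[Remark 11]{NS07} they announced a suitably formulated analogue for 2-elementary root lattices, expected such cases to be rare, and proposed to find all of them.

We solve this problem when $\tau$ is of \emph{elliptic type}, i.e. fixes a curve of genus $g\ge2$. These involutions make up 50 of the 75 types $(r,a,\delta)$, and are the ones classified in \cite{AN}. They correspond to non-singular curves in $|-2K_Z|$, where $Z$ is a log del Pezzo surface of index $\le2$. Each type has a finite root system $\Phi$. The $(-2)$-curves of $Y$, or the Du Val points of $Z$, generate a subsystem $K\subset\Phi$, the \emph{root invariant}. We always consider deformations with constant root invariant. For $\bff_2$ one has $K=\Phi=\A_1$.

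The main result is Theorem \ref{main}. \emph{Homology determines the connected component for all real structures if and only if no root invariant $K'\supset K$ is obtained from $K$ by one of the enlargements}
\begin{equation}\label{asym}
\begin{gathered}
\A_{p-1}+\A_{p'-1}\subset\A_{p+p'-1}\ \ (p>p'\ge1),\qquad
\A_{2n}\subset\D_{2n+1},\\
\D_5\subset\E_6,\qquad \A_4+\A_1\subset\E_6 .
\end{gathered}
\end{equation}
Here $\A_0$ is empty. The root invariants with this property are listed in Sect. \ref{enum}. They include those of all $Z$ of Picard number one. With our notion of deformation, it is neither necessary nor sufficient that the root lattice be 2-elementary (Sect. \ref{appdp}).

Sufficiency is proved in Sect. \ref{sec2}. As in \cite{NS05}, \cite{NS07}, we realize the reflection in each wall of the period domain by an automorphism of the homology lattice. For this we use the products of longest elements known from Howlett's work \cite{Ho} on normalizers of parabolic subgroups. Related positive results for plane sextics without real singular points are due to Josi \cite{Jo} and to Degtyarev and Itenberg \cite{DI}.

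Necessity is proved in Sect. \ref{sec3}, in a stronger form: even the equivariant diffeomorphism type does not determine the component. Itenberg \cite{It} discovered that homology is not enough for real one-nodal sextics, and the idea of distinguishing components by faces of a fundamental polyhedron is his. We also treat an eigenlattice of $\varphi$ as the Picard lattice of another K3 surface with involution. This is the arithmetic side of Donaldson's trick, see \cite{DIK}.

For the other 25 types we do not obtain a list. We prove that the same condition is sufficient when $\varphi=-1$ on the $\tau$-invariant lattice (Theorem \ref{suff}), and that it is not sufficient without this assumption (Sect. \ref{appnon}).

\section{Connected components of moduli for a fixed root invariant}\label{sec2}

\subsection{Reduction to periods}\label{periods}

We call $(X,\tau,\varphi)$ as above a \emph{triplet}. Put $L=H_2(X(\bc);\bz)$. Let $S$ and $T$ be the eigenvalue $1$ and $-1$ parts of $\tau$ in $L$, and let $T_\pm$ be the eigenvalue $\pm1$ parts of $\varphi$ in $T$. The lattices $S$, $T_+$, $T_-$ are hyperbolic, and $S$ is 2-elementary with invariants $(r,a,\delta)$. The period of $X$ can be written as $\omega=\omega_++i\omega_-$, where $\omega_\pm\in T_\pm\otimes\br$ and $\omega_+^2=\omega_-^2>0$. We write $s_x$ for the reflection in $x$.

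Elements $u\in S$ and $v\in T$ are \emph{partners} if $u^2=v^2=-4$ and $(u+v)/2\in L$. Then $s_us_v$ is the product of the reflections in the orthogonal $(-2)$-elements $(u\pm v)/2$. So it is an automorphism of $(L,\tau)$. A \emph{short root} is an element of $T$ with square $-2$, and a \emph{long root} is an element of $T$ which has a partner. The set $\Delta$ of all roots is invariant under the reflections in its elements.

Let $R=\Delta\cap\omega^\perp$. It is a finite root system, and by Riemann--Roch it has no short roots. The pre-image of a $(-2)$-curve of $Y$ is a disjoint union $F+\tau F$ of two non-singular rational curves. We call these the \emph{Du Val curves} of $X$. The classes $F+\tau F$ and $F-\tau F$ are partners, and the roots $F-\tau F$ generate the root system $R$ (see \cite[Ch. 2]{AN}).

The \emph{homological type} of a triplet is the isomorphism class of $(L,\tau,\varphi,R)$. For $Y=\bff_2$ this is the invariant of \cite{NS07}. Two triplets lie in the same \emph{connected component of moduli} if they are joined by families of triplets in which $R$ is locally constant. Two triplets are \emph{diffeomorphic} if there is a diffeomorphism commuting with $\tau$ and $\varphi$ and matching their Du Val curves. In both situations the homological types coincide.

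Fix the homological type of some triplet. Let $\mathcal L_\pm$ be the hyperbolic space of positive lines in $(T_\pm\cap R^\perp)\otimes\br$. Let $\Omega\subset\mathcal L_+\times\mathcal L_-$ consist of the pairs $(\br\omega_+,\br\omega_-)$ which are orthogonal to no root outside $R$. The following is a variant of the standard argument of \cite{N79}, \cite{NS05}.

\begin{lemma}\label{per}
The connected components of moduli with the given homological type correspond to the orbits of $\mathrm{Aut}(L,\tau,\varphi,R)$ on the set of connected components of $\Omega$.
\end{lemma}

\begin{proof}
Call $\kappa\in S$ \emph{regular} if $\kappa^2>0$, $\varphi\kappa=-\kappa$, and $\kappa$ is orthogonal neither to a $(-2)$-element of $S$ nor to a partner of a root of $R$. An ample class invariant under $\tau$ and $-\varphi$ is regular.

Let $\kappa$ be regular and let $\omega$ represent a point of $\Omega$. Suppose that $x\in L$ has square $-2$ and is orthogonal to $\kappa$ and $\omega$. The numbers $(x\pm\tau x)^2$ are even and non-positive, with sum $-8$. If $(x+\tau x)^2$ is $0$ or $-6$, then $x$ or $x-\tau x$ is a short root orthogonal to $\omega$. The values $-2,-4,-8$ contradict regularity. So there is no such $x$.

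By surjectivity of the period map \cite{Ku} and the Global Torelli Theorem \cite{PS}, there is then a unique marked triplet with period $\omega$ and ample class $\kappa$. By the local Torelli theorem, these triplets form a family when $\omega$ moves.

The isometries $-1$ and $-\varphi$ show that the triplet does not depend, up to isomorphism, on the signs of $\kappa$ and $\omega_\pm$. Let $\kappa'$ be another regular class in the same half-cone. There is a unique element of the $(-2)$-reflection group of $L\cap\omega^\perp$ taking the chamber of $\kappa$ to that of $\kappa'$. By uniqueness it commutes with $\tau$ and $-\varphi$. So the triplet does not depend on $\kappa$ either. Hence isomorphism classes of triplets are the orbits of points of $\Omega$, and families correspond to paths.
\end{proof}

\subsection{Root invariants of elliptic type}\label{rootinv}

For an even hyperbolic 2-elementary lattice $S$, let $\M(S)$ be a fundamental chamber of the group generated by $(-2)$-reflections. Let $G(S)$ be its stabilizer in $O(S)$, and put
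$$
\Phi(S)=\{u\in S\cap 2S^*\mid u^2=-4,\ s_u\in G(S)\}.
$$
We write $q_S$, $b_S$ for the discriminant forms on $S^*/S$, and put $\xi(x)=x/2+S$ for $x\in2S^*$. For a triplet we take the chamber containing the invariant ample classes, and write $\Phi=\Phi(S)$.

Assume that $S$ is of elliptic type; then $g=(22-r-a)/2\ge2$. The group $G(S)$ is finite \cite{N81}, so it fixes an interior point $\kappa_0$ of $\M(S)$. Thus $\Phi\subset\kappa_0^\perp$ is a finite simply laced root system.

\begin{lemma}\label{partners}
{\rm(a)} If $u,u'\in\Phi$ and $\xi(u)=\xi(u')$, then $u'=\pm u$. Every long root has a partner in $\Phi$, unique up to sign.

{\rm(b)} Let $V\subset T\otimes\bq$ be a negative definite subspace without short roots, and let $R'=\Delta\cap V$. There is an isometry $\iota$ of $R'$ onto a subsystem of $\Phi$ which sends each root to a partner. It is unique up to a sign on each irreducible component.
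\end{lemma}

\begin{proof}
(a) The elements $(u\pm u')/2$ lie in $S\cap\kappa_0^\perp$, which is even, negative definite and has no $(-2)$-elements. Their squares add up to $-4$, so one of them is zero. Any partner of a long root can be moved by $(-2)$-reflections of $S$ until its mirror meets the interior of $\M(S)$. It is still a partner, and it now lies in $\Phi$.

(b) The same argument in $V$ shows that roots $v\ne\pm v'$ of $R'$ have partners $u\ne\pm u'$ in $\Phi$. Both $u\cdot u'$ and $v\cdot v'$ lie in $\{0,\pm2\}$, and their sum is divisible by $4$. So they agree up to sign. Since Dynkin diagrams have no cycles, the signs of the partners of simple roots can be chosen to give an isometry, uniquely up to a sign on each component. Its linear extension satisfies $\iota(v)\equiv v\bmod 2L$.
\end{proof}

The subsystem $K=\iota(R)\subset\Phi$, taken up to $G(S)$, is the \emph{root invariant}. It is equivalent to the pair $(K,\xi)$ of \cite{AN}. The classes $F+\tau F$ form the basis of $K$ which is positive on ample classes.

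We need two facts from the classification in \cite[Tables 1 and 3]{AN}. Sums of root systems are written by juxtaposition. First, $\Phi$ is empty, $\A_1$ or $2\A_1$ for twenty types, and the other thirty are as follows.
\begin{equation}\label{table}
\begin{array}{l|l}
\Phi&(r,a,\delta)\\ \hline
\A_2&(5,3,1),\ (6,2,0),\ (7,3,1),\ (13,3,1),\ (14,2,0),\ (15,3,1)\\
\A_3&(6,4,1),\ (14,4,1)\\
\A_4&(5,5,1),\ (6,4,0),\ (7,5,1),\ (13,5,1),\ (14,4,0)\\
\A_5\A_1&(8,6,1),\ (12,6,1)\\
\A_7&(9,7,1),\ (10,6,0),\ (11,7,1)\\
\A_2\A_1&(4,4,1),\ (8,4,1),\ (12,4,1)\\
2\A_2&(9,5,1),\ (10,4,0),\ (11,5,1)\\
2\A_3&(10,6,1)\\
\D_8&(10,8,1)\\
\E_n&(n+1,n+1,1),\quad 5\le n\le8,\quad \E_5=\D_5
\end{array}
\end{equation}

A subsystem of $\D_n=\{\pm\epsilon_i\pm\epsilon_j\}$ splits the coordinates into \emph{$\A$-blocks} of sizes $p_i\ge1$ and \emph{$\D$-blocks} of sizes $n_j\ge2$. These carry the root systems $\A_{p_i-1}$ and $\D_{n_j}$. The second fact is that every subsystem of $\Phi$ is the root invariant of some complex pair $(X,\tau)$, except for
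\begin{itemize}
\item $7\A_1$ in $\E_7$, and $7\A_1$, $8\A_1$, $\D_44\A_1$ in $\E_8$;
\item the subsystems of $\D_8$ with more than two $\D$-blocks.
\end{itemize}

A subsystem is \emph{parabolic} if its basis extends to a basis of the ambient system. We use the classical lists of subsystems of $\E_6,\E_7,\E_8$, see \cite[Table 11]{Dy} or, with misprints corrected, \cite{Os}.

\subsection{Symmetric degenerations}

Let $R$ be a parabolic subsystem of corank one in a simply laced root system $R'$. Choose bases $B\subset B'=B\cup\{\beta\}$, and let $w_B$, $w_{B'}$ be the longest elements of the two Weyl groups. Put $\beta^*=-w_{B'}(\beta)\in B'$. We call the pair $R\subset R'$ \emph{symmetric} if $\beta^*=\beta$. The involution $-w_{B'}$ is the non-trivial diagram symmetry for $\A_n$ $(n\ge2)$, $\D_{2n+1}$ and $\E_6$, and is trivial for the other irreducible systems. So the asymmetric pairs are exactly the pairs \eqref{asym}, with common summands added to both sides.

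For $S$ of any type, a \emph{degeneration} of $R\subset\Delta$ is a system $R'=\Delta\cap V\supset R$ of rank $\rk R+1$, where $V$ is negative definite and has no short roots. For elliptic type, a \emph{degeneration} of $K$ is a root invariant $K'$ containing $K$ as a parabolic subsystem of corank one. A degeneration $R'$ of $R$ gives the degeneration $\iota(R')$ of $K$. Indeed, a general complex period orthogonal to $S$ and $R'$ defines a pair $(X,\tau)$ with root system $R'$.

\begin{theorem}\label{suff}
Let $(L,\tau,\varphi,R)$ be the homological type of a triplet, and suppose that all degenerations of $R$ are symmetric. If $S$ is of elliptic type, or if $\varphi=-1$ on $S$, then the triplets of this homological type form one connected component of moduli.
\end{theorem}

\begin{proof}
The subsets of $\mathcal L_+\times\mathcal L_-$ orthogonal to roots $\alpha\notin R$ form a locally finite family. Such a subset has codimension one only if the projection $\bar\alpha$ of $\alpha$ to $R^\perp$ has negative square and is an eigenvector of $\varphi$. We then call it a wall. By Lemma \ref{per}, it suffices to find for each wall an automorphism of $(L,\tau,\varphi,R)$ acting on $T\cap R^\perp$ as $s_{\bar\alpha}$.

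Put $R'=\Delta\cap(\bq R+\bq\bar\alpha)$. This is a finite $\varphi$-invariant root system, and $R$ is parabolic of corank one in it. Extend a basis $B$ of $R$ to a basis $B'=B\cup\{\beta\}$ of $R'$, and let $R_0$ be the component of $R'$ containing $\beta$. It is the only component not contained in $R$, so it is $\varphi$-invariant.

{\bf Case 1.} The root $\beta$ is short. It is the only short simple root, so $R_0$ has type $\mathbb B_n$, $n\ge1$. Its short roots are $\pm e_1,\dots,\pm e_n$ with pairwise orthogonal $e_i$. The automorphism $s_{e_1}\cdots s_{e_n}$ of $L$ equals $-1$ on $R_0$ and $1$ on $R_0^\perp$, and has all the required properties. (For $n\le2$ this is the argument of \cite{NS07}.)

In the other cases $\beta$ is long. Then $R'$ is a degeneration, so $\beta^*=\beta$. The element $w=w_Bw_{B'}$ lies in the Weyl group of $R_0$ and preserves $B$. It changes the sign of the fundamental weight of $\beta$, which is proportional to $\bar\alpha$. Therefore it interchanges the two bases of $R'$ which contain $B$. Write $w=s_{v_1}\cdots s_{v_k}$ with $v_i\in R_0$, choose partners $u_i$, and put
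$$
\widetilde w=(s_{u_1}s_{v_1})\cdots(s_{u_k}s_{v_k})\in\mathrm{Aut}(L,\tau,R).
$$
It remains to make $\widetilde w$ commute with $\varphi$.

{\bf Case 2.} The root $\beta$ is long and $\varphi=-1$ on $S$. Let $v\in R_0$ have a partner $u$. Applying $1+\varphi$ to $(u+v)/2$, we see that $(v\pm\varphi v)/2\in T$. The squares of these two elements add up to $-4$, and $R'$ has no short roots. Hence $\varphi v=\pm v$. Since $R_0$ is irreducible, $\varphi$ is a scalar on it, and $\widetilde w$ commutes with $\varphi$.

{\bf Case 3.} The root $\beta$ is long and $S$ is of elliptic type. Take $\iota\colon R'\to\Phi$ from Lemma \ref{partners}. Choose $B$ so that $\iota(B)$ consists of the classes $F+\tau F$, and take $u_i=\iota(v_i)$. Then $\widetilde w|S$ is the unique element of the Weyl group of $\iota(R')$ interchanging the two bases which contain $\iota(B)$. The involution $-\varphi$ preserves $\M(S)$, $\iota(R')$ and $\iota(B)$. So it permutes these two bases and commutes with $\widetilde w|S$. By the uniqueness in Lemma \ref{partners}(b), we have $\iota\varphi=\pm\varphi\iota$ on $R_0$. Hence $\varphi$ also commutes with $w=\widetilde w|T$.
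\end{proof}

\section{Connected components of moduli which homology does not distinguish}\label{sec3}

In this section $S$ is of elliptic type, and $K\subset K'$ is an asymmetric degeneration with bases $B\subset B'=B\cup\{\beta\}$. We construct two diffeomorphic triplets with root invariant $K$ which lie in different components.

\subsection{Reduction to subdiagrams of a Dynkin diagram}\label{glue}

We prescribe the lattice $P=T_-$. It will be either of elliptic type or equal to $I_{1,9}(2)$, where $I_{1,n}$ is the odd unimodular lattice of signature $(1,n)$. By \cite{Vi}, for $P=I_{1,n}(2)$, $5\le n\le9$, the system $\Phi(P)$ is $\E_n$ and $G(P)$ is its Weyl group. Here $\E_9$ is the affine system $\widetilde\E_8$. For $n=9$, the group $G(P)$ fixes a primitive isotropic element $f$. It is orthogonal to no $(-2)$-element, so the interior of $\M(P)$ contains a horoball centred at $f$.

Let $H\subset S^*/S$ be a subgroup and $\gamma\colon H\to P^*/P$ an embedding with $q_P\circ\gamma=-q_S$. Its graph defines an even 2-elementary overlattice $M$ of $S\oplus P$, with $a(M)=a+a(P)-2\dim H$. Put
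$$
\rho=22-\rk M,\qquad \mu=\rho-a(M)=2g+2\dim H-\rk P-a(P).
$$
The lattice $M$ has a primitive embedding in $L$ provided that $\rho\ge1$ and
\begin{equation}\label{exist}
\mu>0,\quad\text{or}\quad(\mu=0,\ \delta(M)=1),\quad\text{or}\quad(\mu=0,\ \rho\le3).
\end{equation}
The first two cases are \cite[Theorem 1.12.2]{N79}. In the third, if $\delta(M)=0$, then $\rho=a(M)=2$ and $M$ has signature $(2,18)$. So $q_M$ is the form of $U(2)$, which serves as the orthogonal complement.

Let $\tau$ be $1$ on $S$ and $-1$ on $S^\perp$. Let $\varphi$ be $-1$ on $M$ and $1$ on $M^\perp$. These are commuting involutions of $L$, with $T_-=P$ and with $T_+=M^\perp$ hyperbolic. By Lemma \ref{partners}(a), the long roots lying in $\Phi(P)$ form the subsystem
$$
\Psi=\{v\in\Phi(P)\mid \xi(v)\in\gamma(H\cap\xi(\Phi))\}.
$$
Below it will be finite or irreducible affine. Let $\Gamma$ be a basis of $\Psi$. In the affine case we choose it so that $f$ is a positive combination of its elements. Let $\Sigma$ be the group of elements of $G(P)$ preserving $\Gamma$ and $\gamma(H)$.

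\begin{lemma}\label{faces}
Suppose that an isometry maps $B'$ onto a subset $I\subset\Gamma$ and sends each element to a partner. Let $J$ and $J^*$ be the images of $B'-\{\beta\}$ and $B'-\{\beta^*\}$. If no element of $\Sigma$ takes $J$ to $J^*$, then there are two diffeomorphic triplets with root invariant $K$ in different connected components.
\end{lemma}

\begin{proof}
Consider a triplet whose action on homology is isomorphic to $(L,\tau,\varphi)$. Reflections in roots lying in $P$ extend to automorphisms of $(L,\tau,\varphi)$. So we can choose the marking and the sign of $\omega_-$ such that $\omega_-$ is interior to $\M(P)$ and $\omega_-\cdot\Gamma\ge0$.

Two such choices differ on $P$ by an element of $G(P)$ preserving $\gamma(H)$ and $\Psi$. This element is a product of an element of the Weyl group of $\Psi$ and an element of $\Sigma$. A closed Weyl chamber meets each orbit of the Weyl group at most once. Hence the subset $\Gamma\cap\omega_-^\perp$ is well defined up to $\Sigma$. It is an invariant of the connected component, because the set $R\cap P$ of roots in $P$ orthogonal to $\omega_-$ does not change under deformation.

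Take $\omega_0$ interior to $\M(P)$, orthogonal to $I$ and positive on $\Gamma-I$. Such a point exists near a fixed point of $G(P)$, or in the horoball at $f$. Take $\eta\in\br I$ orthogonal to $J$ and positive on the remaining element of $I$. Put $\omega_-=\omega_0+\lambda\eta$ for small real $\lambda$, and take $\omega_+$ on a positive line orthogonal to no non-zero element of $T_+$. Finally, take $\kappa\in S$ interior to $\M(S)$ and positive on $B'$.

As in Lemma \ref{per}, these data define a family of triplets $X_\lambda$. Their root system has basis $I$ for $\lambda=0$ and basis $J$ for $\lambda\ne0$. The invariant of $X_\lambda$ is $J$ for $\lambda>0$. Applying $w_I$, we see that it is $J^*$ for $\lambda<0$. So $X_\lambda$ and $X_{-\lambda}$ lie in different components.

For $u\in B$ and its partner $v\in J$, the classes $(u\pm v)/2$ are Du Val curves on every $X_\lambda$, including $X_0$. These curves form smooth families with transversal intersections. The equivariant Ehresmann theorem now shows that $X_\lambda$ and $X_{-\lambda}$ are diffeomorphic.
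\end{proof}

We obtain $\gamma$ as follows. Let $\Phi_1\subset\Phi$ be a subsystem, embedded isometrically in $\Phi(P)$. Suppose that the maps $\xi$ of $S$ and of $P$ have the same kernel on $\bz\Phi_1$. Then the embedding induces $\gamma$ on $H=\xi(\bz\Phi_1)$. The condition $q_P\circ\gamma=-q_S$ holds because $q_S$ takes values in $\bz/2\bz$ on $H$. We call this \emph{gluing along} $\Phi_1$.

\subsection{Root systems of type $\A$}\label{typeA}

Here we treat the case $K'\subset\Phi_1$, where either $\Phi_1=\Phi$ is one of the first eight systems in \eqref{table}, or $\Phi_1\subset\Phi$ is one of
\begin{equation}\label{index2}
\A_32\A_1\subset\D_5,\qquad \A_5\A_1\subset\E_6,\qquad \A_7\subset\E_7 .
\end{equation}
We use the lattices $P_m=U\oplus m\langle-2\rangle$ of type $(m+2,m,1)$. For $m=3,\dots,7$, the system $\Phi(P_m)$ is $\A_2$, $\A_3$, $\A_4$, $\A_5\A_1$, $\A_7$ respectively.

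We first find $G(P_m)$. For a general K3 surface with Picard lattice $P_7$, the quotient $Y$ is the plane blown up at eight points of a conic. The class $-K_Y$ is the sum of a line and the proper transform of the conic. So the $(-1)$-curves are the eight exceptional curves and the 28 lines through two of the points. The walls of $\M(P_7)$ are given by their pre-images $e_i$, $l_{ij}$ and by the curve $E$ over the conic. The only odd products among these classes are $E\cdot e_i=1$. Hence $G(P_7)=\mathfrak S_8$ permutes the $e_i$, and $\Phi(P_7)=\{e_i-e_j\}$.

We have $P_7=P_m\oplus(7-m)\langle-2\rangle$, and the only $(-2)$-elements orthogonal to an interior point of $\M(P_m)$ are the generators of the last summands. So extension by the identity gives $G(P_m)\subset\mathfrak S_8$ and $\Phi(P_m)\subset\Phi(P_7)$.

Embed $\Phi_1$ in $\Phi(P_m)$, with $m$ given by the table
$$
\begin{array}{c|ccccccccc}
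\Phi_1&\A_2&\A_3&\A_4&\A_2\A_1&2\A_2&\A_32\A_1&\A_5\A_1&2\A_3&\A_7\\ \hline
m&3&4&5&5&6&7&6&7&7\\
\dim H&2&3&4&3&4&4&5&5&6
\end{array}
$$
Let us compare the two kernels of $\xi$ on $\bz\Phi_1/2\bz\Phi_1$. A non-zero element of either kernel lies in the radical of the form $x\cdot y/2\bmod2$. So it is a sum of $j\le4$ orthogonal simple roots. The number $j$ is even, since the discriminant form vanishes on this element, and $j\ne2$ by Lemma \ref{partners}(a). Thus both kernels are zero in the first five columns.

In each of the last four columns there is exactly one sum with $j=4$. In $P_7$ it equals $\sum\pm e_i$, which is congruent to $2E$ modulo $2P_7$, so it lies in the kernel. The kernel for $S$ is non-zero as well. In the cases \eqref{index2} this is because $\bz\Phi_1$ has index two in $\bz\Phi$. If $\Phi_1=\Phi$, it is because $\rk\Phi$ exceeds $a-\delta$, the dimension of the subgroup on which $q_S$ is integral.

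Thus we can glue along $\Phi_1$, and $\dim H$ is as shown. By \eqref{table}, we have $\mu=2(g+\dim H-m-1)\ge0$. Equality holds only for $g=2$ and for the types $(12,4,1)$, $(11,5,1)$, $(10,6,1)$. In these cases $\rho=20-r-m$ is $1$, $2$ or $3$. So \eqref{exist} holds.

All subsystems of $\Psi\subset\A_7$ are parabolic, so we can choose $\Gamma$ to contain the image $I$ of $B'$. Each component of $\Gamma$ is a chain $e_{i_1}-e_{i_2},\,e_{i_2}-e_{i_3},\dots$. The group $\Sigma\subset\mathfrak S_8$ preserves the position of a vertex in its chain, counted from the beginning. The images of $\beta$ and $\beta^*$ are different vertices of one chain, so they have different positions. Hence $J$ and $J^*$ are not equivalent under $\Sigma$, and Lemma \ref{faces} applies.

\subsection{Root systems of types $\D$ and $\E$}\label{typeDE}

If $\Phi=\E_n$, then $S=I_{1,n}(2)$, and the kernel of $\xi$ on $\bz\Phi$ is $2\bz\Phi$.

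If $\Phi=\D_8$, the kernel of $\xi$ on $\bz\Phi/2\bz\Phi$ is non-zero, since $a-\delta=7$. It lies in the radical, whose non-zero elements are $2\epsilon_8$ and twice the two half-spin weights. By Lemma \ref{partners}(a), it does not contain $2\epsilon_8$. So the kernel on $\bz\Phi$ is $2\bz\E_8$ for one of the two systems $\E_8\supset\D_8$. We fix this embedding and put $n=8$.

{\bf Case 1.} $K'$ is parabolic in $\Phi$. Glue $P=I_{1,n}(2)$ along $\Phi$. For $\E_n$ we have $\mu=2g-2>0$, and for $\D_8$ we have $\mu=0$, $\rho=3$. The system $\Psi$ is the image of $\Phi$. The group $\Sigma$ is trivial, since $G(P)$ is the Weyl group of $\E_n$ and the diagram symmetry of $\D_8$ does not preserve $\E_8$. So Lemma \ref{faces} applies.

In the other cases we take $P=I_{1,9}(2)$ and write $\langle x,y\rangle=x\cdot y/2$. We have
$$
P=(\bz e+\bz f)\oplus\bz\E_8,\qquad \langle e,e\rangle=-1,\quad\langle e,f\rangle=1,
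$$
and $\Phi(P)=\E_8+\bz f$. We embed $\E_n$ in $\E_8$ in the standard way.

{\bf Case 2.} $\Phi=\E_n$ and $K'$ is not parabolic. Glue along $\Phi$. Then $\mu=0$ and $\rho=11-n$, and $\delta(M)=1$ because $e/2\in M^*$. We get $\Psi=\Phi+2\bz f$, so $\Gamma$ is the extended Dynkin diagram of $\Phi$. The group $\Sigma$ preserves its marks.

The system $K'$ has a component $\A_k$ $(k\ge2)$, $\D_{2k+1}$ or $\E_6$. For $n\le7$, every such non-parabolic subsystem is either contained in one of the subsystems \eqref{index2}, which were treated above, or is one of
$$
3\A_2\subset\E_6;\qquad 3\A_2,\ \ \A_5\A_2,\ \ \A_33\A_1,\ \ 2\A_3\A_1\subset\E_7 .
$$
These five are subdiagrams of $\Gamma$. The marks along their components of rank $\ge2$ are $(1,2)$, $(2,4)$, $(1,2,3)$ or $(1,2,3,4,2)$. So $\beta$ and $\beta^*$ have different marks, and Lemma \ref{faces} applies.

For $n=8$ the diagram $\Gamma$ has no symmetries, and the lemma applies whenever $K'$ is a subdiagram. The only exceptions are $K'=2\A_32\A_1$, $4\A_2$, $\A_34\A_1$, with $K=\A_3\A_22\A_1$, $3\A_2\A_1$, $\A_24\A_1$ respectively. The first $K$ has another asymmetric degeneration $\A_5\A_2\A_1$, which is a subdiagram. The other two are left to Sect. \ref{three}.

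{\bf Case 3.} $\Phi=\D_8$ and $K'$ is not parabolic, so that it has exactly two $\D$-blocks. Gluing along $\Phi$ defines $\gamma$ on a subgroup $H_0$ of index two in $S^*/S$. We extend it to $H=S^*/S$. Take $x\notin H_0$. Since $\bz\E_8$ is unimodular for $\langle\ ,\ \rangle$, there is $y\in\bz\E_8$ with
$$
b_S(x,\xi(u))=\langle y,u\rangle/2\bmod1\qquad\text{for all }u\in\bz\Phi.
$$
One of the elements $e+y$, $e+y+f$, call it $\hat x$, satisfies $q_P(\xi(\hat x))=-q_S(x)$. Put $\gamma(x)=\xi(\hat x)$. Then $\mu=0$, $\rho=2$, and $\xi(f)\notin\gamma(H)$. The non-zero element $\xi(2\epsilon_8)$ is orthogonal to $H_0$, hence not to $x$. So $\langle\hat x,2\epsilon_8\rangle$ is odd.

Again $\Psi=\Phi+2\bz f$. We take the basis $\Gamma$ consisting of
$$
\alpha_0=2f-\epsilon_1-\epsilon_2,\qquad\alpha_i=\epsilon_i-\epsilon_{i+1}\ \ (1\le i\le7),\qquad\alpha_8=\epsilon_7+\epsilon_8 .
$$
We claim that \emph{no element of $\Sigma$ interchanges $\alpha_0$ and $\alpha_1$.} An isometry of $P$ is determined by its action on $\Gamma$. The symmetry which moves only $\alpha_0$ and $\alpha_1$ changes the sign of $\epsilon_1$ modulo $f$, so it does not preserve $\E_8$. The symmetry which also interchanges $\alpha_7$ and $\alpha_8$ is the product of the reflections in the orthogonal elements $\chi_\pm=\epsilon_1\pm\epsilon_8-f$. Exactly one of the numbers $\langle\hat x,\chi_\pm\rangle$ is odd. So this symmetry adds $\xi(\chi_+)$ or $\xi(\chi_-)$ to $\gamma(x)$. Neither lies in $\gamma(H)$, because $\xi(f)$ does not. The claim follows.

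We represent $K'$ by a subset $I\subset\Gamma$ containing $\alpha_0,\alpha_1,\alpha_7,\alpha_8$. The omitted vertices cut $1,\dots,8$ into blocks of sizes $(n_1;p_1,\dots,p_k;n_2)$. The $\D$-blocks are at the ends, and the order of the $\A$-blocks is at our disposal.

Suppose that $\beta$ lies in a $\D$-block, say the first. Then $J$ and $J^*$ are $I-\{\alpha_0\}$ and $I-\{\alpha_1\}$. A symmetry taking one to the other cannot exchange the ends of $\Gamma$, so it interchanges $\alpha_0$ and $\alpha_1$. By the claim, Lemma \ref{faces} applies.

Suppose that $\beta$ lies in an $\A$-block, say the first. Then $J$ and $J^*$ have the sequences
$$
(n_1;p,p',p_2,\dots,p_k;n_2),\qquad(n_1;p',p,p_2,\dots,p_k;n_2),\qquad p\ne p'.
$$
Lemma \ref{faces} applies unless one sequence is the reverse of the other. Since the sizes add up to $8$, this happens only for $(2;1,3;2)$, that is, for $K=\A_24\A_1$.

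\subsection{Geometric construction in the three remaining cases}\label{three}

We are left with
$$
\text{(i) } 3\A_2\A_1\subset\E_8,\qquad\text{(ii) }\A_24\A_1\subset\E_8,\qquad\text{(iii) }\A_24\A_1\subset\D_8 .
$$
Each of these subsystems is unique up to conjugacy, and $g=2$. For small real $\lambda$, define $Z_\lambda\subset\bp(1,1,2,3)$, with coordinates $(s,t,z,w)$, by
\begin{align*}
\text{(i)}\quad&-w^2=z^3+(sz+h)^2,&&27h=4s^3-4t^2(t-\lambda s);\\
\text{(ii)}\quad&w^2=z\bigl((z-s^2+2t^2)^2-d\bigr),&&d=t^3(t-\lambda s);\\
\text{(iii)}\quad&w^2=(s^2-t^2)(z^2-d),&&d=t^3(t-\lambda s).
\end{align*}
In (i) the discriminant with respect to $z$ is $h^3(4s^3-27h)$, and there are three points $\A_2$ over $h=0$. In (ii) there are four real nodes with $z=0$ and $s/t$ near $\pm1,\pm\sqrt3$. In (iii) there are four real nodes with $s/t=\pm1$ and $z^2=d$.

Each $Z_\lambda$ has one more Du Val point. It lies over $(s,t)=(1,0)$, at $z=-4/9$, $1$, $0$ respectively. Near it the equation has the form $w^2=c\,((z-z_0)^2-d_0)$, where $c>0$, and $d_0$ is a unit times $t^p(t-\lambda)$. Here $p=2$ in (i) and $p=3$ in (ii), (iii). So in real local coordinates the family is
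$$
xy=t^p(t-\lambda).
$$
The closure of the graph of $(x:t),\dots,(x:t^p)$ is a real simultaneous resolution. The $p-1$ exceptional curves which exist for $\lambda\ne0$ extend on it as smooth families through $\lambda=0$.

Let $Q(s,t)$ be a general real quadratic form close to $2st$. The substitution $z=\zeta^2+Q$ gives a double covering of $Z_\lambda$, which is a double plane with coordinates $(s:t:\zeta)$. After resolution we get a smooth family of triplets $X_\lambda$, with $\tau(\zeta)=-\zeta$. The fixed curve $C=\{\zeta=0\}$ has genus $2$. In (iii) there is also a fixed rational curve, over the node $(0:0:1)$ of the branch sextic. So the type is $(9,9,1)$ in (i), (ii) and $(10,8,1)$ in (iii). For $\lambda\ne0$, the triplets $X_\lambda$ and $X_{-\lambda}$ have the required root invariant and are diffeomorphic.

It remains to separate them. The double plane is given by $|C|$, and $(s:t)$ is the projection from the isolated fixed point of $\tau$ in the plane. So these models are canonical, and they vary continuously in any family of triplets.

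{\bf Case (i).} The four singular points of $Z$ lie over the roots of a real binary quartic $\sum c_is^{4-i}t^i$. The sign of its invariant $12c_0c_4-3c_1c_3+c_2^2$ depends neither on real coordinates nor on scaling. For $Z_\lambda$ the quartic is proportional to $th$, and the sign is that of $-\lambda$. It suffices to show that this invariant does not vanish for any complex $Z$ with root invariant $3\A_2\A_1$.

The primitive closure of $3\A_2$ in $\E_8$ is $\E_6$. So the rational elliptic surface given by $|-K_Z|$ has a section of order three, and $Z$ has an equation $w^2=z^3+(lz+h)^2$ with $\deg l=1$, $\deg h=3$ (see \cite{SS}). A root of $h$ of multiplicity $k$ gives a point $\A_{3k-1}$, or a point $\E_6$. Any other root of $4l^3-27h$ of multiplicity $k$ gives $\A_{k-1}$. Hence $h$ has three simple roots, and the node lies over a double root of $4l^3-27h$ at which $l\ne0$. In suitable coordinates
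$$
l=s,\qquad 27h=4s^3-4t^2(\lambda't-\lambda s),\qquad\lambda\ne0 .
$$
The quartic is $s^3t+\lambda st^3-\lambda't^4$, and its invariant is $-3\lambda\ne0$.

{\bf Cases (ii) and (iii).} The system $|C|$ contracts only the Du Val curves and, in (iii), the fixed rational curve. So a deformation with constant root invariant gives an equisingular deformation of the branch sextic. The sextic remains the union of a conic and a quartic with two cusps, which meet transversally. The cusps and the eight intersection points are not fixed by $\tau$. In (ii) the sextic misses $(0:0:1)$, and in (iii) this point is the node of the conic.

Thus the quartic misses $(0:0:1)$ and has a real equation $(\zeta^2-b)^2=d$. The form $d$ has a root of multiplicity exactly three under the cusps. Start at this root and go around $\bp^1(\br)$ in the direction in which $d$ becomes positive. Record the sign of $\zeta^2$ at the first intersection points of the conic and the quartic which are met.

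The intersection points lie over four distinct real points in (ii), and over two in (iii). None of these is the triple root, since the line through the cusps meets the quartic nowhere else. Also $\zeta\ne0$ at the intersection points. So the recorded sign is constant under deformation. For $X_\lambda$, the value $\zeta^2=z-Q$ is negative at the nodes with $s/t>0$ and positive at those with $s/t<0$. The direction is reversed together with the sign of $\lambda$. Hence $X_\lambda$ and $X_{-\lambda}$ have opposite signs.

All cases are now covered, and we have proved

\begin{theorem}\label{nec}
If a root invariant $K$ of elliptic type has an asymmetric degeneration, then there are two diffeomorphic triplets with root invariant $K$ which lie in different connected components of moduli.
\end{theorem}

\section{Root invariants for which homology determines the connected component}

\subsection{Enumeration of the root invariants}\label{enum}

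In $\E_6,\E_7,\E_8$, a star marks the non-parabolic subsystems of types $4\A_1$, $\A_32\A_1$, $2\A_3$, $\A_5\A_1$, $\A_7$. In $\E_7$, a double prime marks those subsystems of types $3\A_1$, $\A_3\A_1$, $\A_5$ which lie in no $\E_6$. With these conventions, each symbol denotes one conjugacy class.

\begin{lemma}\label{list}
All degenerations of a root invariant $K\subset\Phi$ are symmetric exactly in the following cases.

{\rm(A)} All components of $\Phi$ have type $\A$, and $K$ meets each component $\A_n$ in a subsystem $k\A_{p-1}$ with $kp=n+1$.

{\rm(D)} $\Phi=\D_5$ or $\D_8$, and the $\A$-blocks of $K$, if any, all have the same size, which is $1$ or even. Or $\Phi=\D_8$ and $K=\A_2\D_3\D_2$.

{\rm(E)} $\Phi=\E_n$, $n=6,7,8$, and $K$ is empty, or has rank $n$, or appears below:
$$
\begin{array}{ll}
\E_6:&(4\A_1)^*,\ 2\A_2,\ \A_5,\ \D_4;\\[2pt]
\E_7:&(3\A_1)'',\ (4\A_1)^*,\ 5\A_1,\ 6\A_1,\ 3\A_2,\ \A_33\A_1,\ (2\A_3)^*,\ \A_5'',\\
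&\D_4,\ \D_4\A_1,\ \D_42\A_1,\ \D_5\A_1,\ \D_6,\ \E_6;\\[2pt]
\E_8:&(4\A_1)^*,\ 6\A_1,\ 3\A_2,\ \A_34\A_1,\ (2\A_3)^*,\ 2\A_3\A_1,\ \A_7^*,\ \D_4,\\
&\D_42\A_1,\ \D_43\A_1,\ \D_4\A_3,\ \D_52\A_1,\ \D_6,\ \D_6\A_1,\ \D_7,\ \E_6,\ \E_7 .
\end{array}
$$
\end{lemma}

\begin{proof}
In $\A_n$, a degeneration merges two blocks. It is symmetric if and only if their sizes agree. This gives (A).

In $\D_n$ there are two more kinds of degeneration. Merging an $\A$-block with a $\D$-block is symmetric. Turning an $\A$-block of size $p\ge2$ into a $\D$-block is symmetric if and only if $p$ is even, and it gives a root invariant unless $K$ already has two $\D$-blocks. The only $K$ with two $\D$-blocks and with $\A$-blocks of a common odd size $p\ge3$ is $\A_2\D_3\D_2\subset\D_8$. This gives (D).

For (E), each arrow below is an asymmetric degeneration. In $\E_6$ we have
\begin{gather*}
\A_1\to\A_2\to\A_3\to\A_4\to\D_5\to\E_6,\qquad(\A_32\A_1)^*\to(\A_5\A_1)^*,\\
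2\A_1\to\A_2\A_1\to\A_3\A_1\to\A_4\A_1\to\E_6,\\
3\A_1\to\A_22\A_1\to2\A_2\A_1\to3\A_2 .
\end{gather*}
In $\E_7$ we have in addition
\begin{gather*}
4\A_1\to\A_23\A_1\to\A_33\A_1,\qquad2\A_2\to\A_3\A_2\to\A_4\A_2\to\A_7^*,\\
\A_5\to\A_6\to\A_7^*,\qquad(\A_5\A_1)^*\to\A_7^*,\qquad(\A_3\A_1)''\to\A_5'',\\
\A_32\A_1\to\A_3\A_2\A_1\to\A_5\A_2,\qquad\A_5\A_1\to\A_5\A_2 .
\end{gather*}
In $\E_8$ we have in addition
\begin{gather*}
5\A_1\to\A_24\A_1\to\A_34\A_1,\qquad\A_33\A_1\to\A_3\A_22\A_1\to\A_5\A_2\A_1,\\
2\A_22\A_1\to3\A_2\A_1\to4\A_2,\qquad2\A_3\to\A_4\A_3\to2\A_4,\\
\A_42\A_1\to\A_4\A_2\A_1\to2\A_4,\qquad\A_52\A_1\to\A_7\A_1,\\
\A_5\A_2\to\A_8,\qquad\A_6\A_1\to\A_8,\qquad\A_7\to\A_8,\qquad\D_5\A_2\to\E_6\A_2,\\
\D_4\A_1\to\D_4\A_2\to\D_4\A_3,\qquad\D_5\A_1\to\E_6\A_1\to\E_6\A_2 .
\end{gather*}
The sources of these arrows are exactly the root invariants not listed in (E).

Conversely, apply any enlargement \eqref{asym} to a system listed in (E). The resulting type does not occur in $\E_n$, with five exceptions: $(3\A_1)''$, $(4\A_1)^*$, $\A_5''$, $(2\A_3)^*$, $\A_7^*$ give the types $\A_22\A_1$, $\A_23\A_1$, $\A_6$, $\A_4\A_3$, $\A_8$. Each of the latter forms at most one conjugacy class. As the arrows show, it is a degeneration of the unmarked class, not of the marked one.
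\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For a root invariant $K\subset\Phi$ of elliptic type, the following conditions are equivalent.

{\rm(1)} The connected component of moduli of every triplet with root invariant $K$ is determined by its homological type.

{\rm(2)} The connected component of moduli of every such triplet is determined by its diffeomorphism type.

{\rm(3)} All degenerations of $K$ are symmetric.

{\rm(4)} $K$ is one of the root invariants {\rm(A), (D), (E)} of Lemma \ref{list}.
\end{theorem}

\begin{proof}
Diffeomorphic triplets have the same homological type, so (1) implies (2). By Theorem \ref{nec}, (2) implies (3). By Theorem \ref{suff}, (3) implies (1). Conditions (3) and (4) are equivalent by Lemma \ref{list}.
\end{proof}

\subsection{Application: Real non-singular curves in $|-2K_Z|$ on log del Pezzo surfaces}\label{appdp}

In the language of \cite{NS07}, triplets of elliptic type are positive real non-singular curves in $|-2K_Z|$, where $Z$ is a real log del Pezzo surface of index $\le2$. The surface is deformed together with the curve, keeping its singularities. If $Z$ has Picard number one over $\bc$, then $\rk K=\rk\Phi$ (see \cite{AN}), so $K$ has no degenerations. Theorem \ref{main} and \eqref{asym} give

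\begin{theorem}\label{rankone}
Let $Z$ be a log del Pezzo surface of index $\le2$. Suppose that $Z$ has Picard number one over $\bc$, or has no Du Val points of types $\A_n$ and $\D_5$. Then the connected component of moduli of a positive real non-singular curve in $|-2K_Z|$ is determined by its homological type.
\end{theorem}

For the quadratic cone this is \cite[Theorem 10]{NS07}. The theorem also covers $\bp(1,2,3)$, the cubic surface with three cusps, and the surface of degree one with a point $\A_8$. Their root lattices are not 2-elementary.

On the other hand, the conclusion fails for del Pezzo surfaces with a single node in each degree $\le6$. In degree one, consider the action $(L,\tau,\varphi)$ of Sect. \ref{typeDE}, Case 2. The nine vertices of $\Gamma=\widetilde\E_8$ are conjugate under the Weyl group, while $\Sigma$ is trivial. So they give nine different connected components with the same homological type.

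\subsection{Involutions which are not of elliptic type}\label{appnon}

All degenerations of the empty root system are symmetric. The next statement therefore shows that the last hypothesis of Theorem \ref{suff} cannot be dropped.

\begin{theorem}\label{counter}
There are two diffeomorphic triplets of type $(10,8,0)$ with $R=\emptyset$ which cannot be joined by a family of triplets with $R=\emptyset$.
\end{theorem}

\begin{proof}
For this type, $Y$ is a rational elliptic surface with the pencil $|-K_Y|$, and $X\to Y$ is ramified in two non-singular fibres. The condition $R=\emptyset$ means that all fibres of $Y$ are irreducible.

In a family of such surfaces, consider the property that some real fibre has no real points. It is clearly open. To see that it is closed, note that a limit of such fibres has no non-singular real points. Since it is irreducible, its real part is either empty or a solitary node. In the second case the projection of $Y(\br)$ has a strict local extremum at the node, and the nearby fibres on one side have no real points. So the property is a deformation invariant.

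Let $Y_\lambda$ be the double covering of $\bp^1\times\bp^1$ given by
$$
w^2=f_2(x)t^2+f_1(x)t-(x^2-1)^2-\lambda(x^4+1).
$$
Here $f_1,f_2$ are general real quartics with $f_2>0$ and $f_1(1)>0>f_1(-1)$. For small $\lambda$ these are non-singular rational elliptic surfaces over the $t$-line. Squares have codimension two among quartics, so all fibres are irreducible for small $\lambda\ne0$. The coverings $\zeta^2=t^2+1$ form a smooth family of triplets $X_\lambda$. Thus $X_\lambda$ and $X_{-\lambda}$ are diffeomorphic.

For $\lambda>0$ the fibre $t=0$ has no real points. For $\lambda<0$ every real fibre has real points, with $x=1$ or with $x=-1$.
\end{proof}

This does not contradict \cite[Theorem 1]{NS05}. The two $(-2)$-curves of $Y_0$ are complex conjugate and meet in two points, so $X_0$ is non-degenerate in the real sense used there. It remains open to list the root invariants of non-elliptic type for which homology determines the connected component.

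\end{document}
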